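\documentclass[aps,pre,final]{revtex4}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\Ptap}{\Phi^{\mathrm{TAP}}}

\begin{document}

\title{Training Restricted Boltzmann Machines via a Convex Vector Mean Field Free Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Thouless-Anderson-Palmer (TAP) free energy gives a deterministic way to train restricted Boltzmann machines, but it does not bound the likelihood and its error is uncontrolled at large weights. We replace it with a mean field theory in which each magnetization is a vector. For arbitrary weights and biases, the new free energy can be computed in polynomial time, its fixed-point iteration converges to the global optimum, and it yields a training objective that is a lower bound on the log-likelihood. We prove that the resulting estimate of the log-partition function always lies between the exact values at inverse temperatures $1$ and $1.93$. When one layer has no biases, $1.93$ can be replaced by Grothendieck's constant, and under the Unique Games Conjecture any smaller constant is NP-hard to achieve. The proof rests on showing that Gaussian rounding of a moment matrix does not lose entropy.
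\end{abstract}


\maketitle

\section{Introduction}

The likelihood of a restricted Boltzmann machine (RBM) involves a partition function $Z$ that cannot be computed exactly. Contrastive divergence and its persistent variant \cite{Hinton,Tieleman} estimate the gradient of $\ln Z$ by sampling, and give no access to the likelihood itself. In 2015, Gabri\'e, Tramel and Krzakala \cite{GTK} showed experimentally that the Thouless-Anderson-Palmer (TAP) expansion \cite{TAP,Plefka} provides a competitive deterministic algorithm with an explicit objective. This approach has since been extended to general units \cite{Tramel}, and the expansion has been resummed for rotationally invariant couplings \cite{Maillard}. It remains a weak coupling method. Recent deterministic approximation schemes for $Z$ also need high temperature, together with random or diffuse couplings \cite{Harbuzova,Yi}. Nothing forces the weights of a trained machine to satisfy such hypotheses.

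Convex relaxations are valid at all weights. The log-determinant \cite{WJ}, tree-reweighted \cite{TRW} and quantum entropy \cite{BB} relaxations bound $\ln Z$ from above, and hence the likelihood from below. Semidefinite programs have also been used to guide sampling estimates of $Z$ for RBMs \cite{Wang}. The work closest to ours is that of Li and Risteski \cite{LR}, who asked for the best worst-case guarantee a variational method can have. They approximate $\ln Z$ within a factor $O(\log\chi)$ on graphs of chromatic number $\chi$, which is a constant for an RBM. However, their relaxation replaces the entropy by a constant, so the moments it predicts do not depend on the temperature.

In this paper we construct a \emph{vector mean field} (VMF) estimate $\Phi$ of $\ln Z$ and prove that, for every RBM with $\pm1$ units and parameters $\theta$,
\begin{equation}
\ln Z(\theta)\le\Phi(\theta)\le\ln Z(1.93\,\theta).
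\label{main}
\end{equation}
The error is therefore never worse than a fixed rescaling of the temperature, whatever the size of the machine or of its weights. We show that second- and third-order TAP and the relaxations of \cite{WJ,TRW,BB,LR} satisfy no such inequality with any constant. When one layer has no biases, our constant improves to Grothendieck's constant $K_G$, which is optimal among efficient algorithms under the Unique Games Conjecture. As in \cite{GTK}, the estimate and its gradient come from a deterministic iteration that alternates between the two layers. Here the iteration provably converges from every starting point. All our results are theoretical, and we report no experiments.

\section{The training problem for restricted Boltzmann machines}

We consider visible units $v_i=\pm1$, $1\le i\le n$, and hidden units $h_j=\pm1$, $n<j\le N$. The letters $i$ and $j$ always refer to these two ranges. The energy is
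\begin{equation}
E(\bv,\bh)=-\sum_i a_iv_i-\sum_j b_jh_j-\sum_{i,j}w_{ij}v_ih_j ,
\end{equation}
with $\theta=(a,b,W)$ and $Z(\theta)=\sum_{\bv,\bh}e^{-E(\bv,\bh)}$. The $\{0,1\}$ machines of \cite{GTK} take this form after an affine change of variables, which divides the weights by four, modifies the biases and shifts the energy by a known constant. Flipping all units shows that $Z(-a,-b,W)=Z(a,b,W)$. The function $\beta\mapsto\ln Z(\beta\theta)$ is convex with zero slope at $\beta=0$, so it is nondecreasing for $\beta\ge0$.

The log-likelihood of a data point is
\begin{equation}
\mathcal{L}=-F^c(\bv)-\ln Z,\qquad
-F^c(\bv)=\sum_ia_iv_i+\sum_j\ln2\cosh\Big(b_j+\sum_iw_{ij}v_i\Big).
\end{equation}
The clamped free energy $F^c$ is explicit, so only the free energy $F=-\ln Z$ has to be approximated.

Collect the units in a vector $\mathbf{x}=(x_0,\dots,x_N)=(1,\bv,\bh)$. A distribution $\nu$ on the units has an entropy $H(\nu)$, in nats, and a moment matrix $X^\nu=\E_\nu[\mathbf{x}\mathbf{x}^T]$. The Gibbs variational principle reads
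\begin{equation}
\ln Z(\theta)=\max_\nu\big[\langle\theta,X^\nu\rangle+H(\nu)\big],\qquad
\langle\theta,X\rangle\equiv\sum_ia_iX_{0i}+\sum_jb_jX_{0j}+\sum_{i,j}w_{ij}X_{ij}.
\label{gibbs}
\end{equation}

\section{Vector mean field theory of RBMs}
\label{sec:theory}

Following \cite{WJ}, we enlarge the set of moment matrices to the set $\mathcal{C}$ of all positive semidefinite matrices with unit diagonal. Each $X\in\mathcal{C}$ is the Gram matrix of unit vectors $\bu_0,\dots,\bu_N$. What remains is to assign an entropy to $X$.

For $k\ge1$, let $r_k\in[0,1]$ be the squared length of the projection of $\bu_k$ on the span of $\bu_0,\dots,\bu_{k-1}$. Equivalently,
\begin{equation}
r_k(X)=\max_{c\in\R^k}\Big[2\sum_{l<k}c_lX_{lk}-\sum_{l,l'<k}c_lc_{l'}X_{ll'}\Big].
\label{rk}
\end{equation}
This measures how well unit $k$ is predicted linearly from the earlier units. Let $\eta(\mu)$ be the entropy of a $\pm1$ variable of mean $\mu$, and put
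\begin{equation}
s(r)=\eta(\sqrt r)=\ln2-\sum_{p\ge1}\frac{r^p}{2p(2p-1)} .
\label{series}
\end{equation}
The series shows that $s$ is strictly decreasing and strictly concave, with infinite slope at $r=1$, where it vanishes. We define the VMF entropy and the estimate $\Phi=-F^{\mathrm{VMF}}$ of $\ln Z$ by
\begin{equation}
S(X)=\sum_{k=1}^Ns\big(r_k(X)\big),\qquad
\Phi(\theta)=\max_{X\in\mathcal{C}}\big[\langle\theta,X\rangle+S(X)\big].
\label{Phi}
\end{equation}

We first check that $\Phi$ is an upper bound. Given $\nu$, let $M_k=\E[x_k\mid x_0,\dots,x_{k-1}]$. For any $Y=\sum_{l<k}c_lx_l$ we have $\E M_k^2\ge2\E[M_kY]-\E Y^2=2\E[x_kY]-\E Y^2$. Hence $\E M_k^2\ge r_k(X^\nu)$. The chain rule and Jensen's inequality give
\begin{equation}
H(\nu)=\sum_k\E\,s(M_k^2)\le\sum_ks(\E M_k^2)\le S(X^\nu),
\label{upper}
\end{equation}
and so $\ln Z\le\Phi$ by Eq.~\eqref{gibbs}. The use of concavity in a squared variable is in the spirit of the logistic bound of Jaakkola and Jordan \cite{JJ}.

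Next, by Eq.~\eqref{rk}, $r_k$ is convex and lower semicontinuous. Therefore $S$ is concave and the maximum in Eq.~\eqref{Phi} is attained. The concavity is strict. Indeed, suppose that $S$ at the midpoint of $X$ and $X'$ equals the average of $S(X)$ and $S(X')$. Then each $r_k$ takes the same value at all three points, so a vector $c$ that is optimal in Eq.~\eqref{rk} at the midpoint is optimal at both ends. The equations $X_{lk}=\sum_{l'<k}X_{ll'}c_{l'}$, $l<k$, then hold for $X$ and $X'$ with the same $c$. Induction on $k$ gives $X=X'$.

The maximizer $X^*$ is thus unique. It is also positive definite. To see this, note that $r_k(I)=0$, so convexity gives
\begin{equation}
r_k\big((1-t)X+tI\big)\le(1-t)\,r_k(X),\qquad 0\le t\le1.
\label{mix}
\end{equation}
A singular $X$ has some $r_k=1$. Moving it toward $I$ then gains at least $s(1-t)$ in entropy and loses $O(t)$ in $\langle\theta,X\rangle$, while $s(1-t)/t\to\infty$ as $t\to0$.

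We can now put Eq.~\eqref{Phi} in mean field form. For positive definite $X$, the Cholesky decomposition gives $\bu_0=\be_0$ and
\begin{equation}
\bu_k=\mm_k+\sqrt{1-|\mm_k|^2}\;\be_k,\qquad \mm_k=\sum_{l<k}m_{kl}\be_l,\qquad |\mm_k|^2=r_k<1,
\end{equation}
in an orthonormal basis $\be_0,\dots,\be_N$. We call $\mm_k$ the \emph{vector magnetization} of unit $k$. The correspondence between $X$ and $\mm=\{\mm_k\}$ is a smooth bijection with smooth inverse. In these variables $\Phi=\max_{\mm}\Psi(\mm)$, where
\begin{equation}
\Psi(\mm)=\sum_k\eta(|\mm_k|)+\sum_ia_im_{i0}+\sum_jb_jm_{j0}
+\sum_{i,j}w_{ij}\Big[\mm_i\cdot\mm_j+m_{ji}\sqrt{1-|\mm_i|^2}\Big].
\label{Psi}
\end{equation}
Since $\Psi$ is strictly concave as a function of $X$, it has exactly one stationary point.

Keeping only the components $m_{k0}$ in Eq.~\eqref{Psi} gives na\"ive mean field theory. The last term plays the role of the Onsager reaction. Suppose that the visible magnetizations are scalar and that we maximize over the hidden ones. With $z_j=b_j+\sum_iw_{ij}m_{i0}$, unit $j$ contributes
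\begin{equation}
\ln2\cosh\sqrt{z_j^2+\sum\nolimits_iw_{ij}^2(1-m_{i0}^2)}
=\ln2\cosh z_j+\frac{\tanh z_j}{2z_j}\sum_iw_{ij}^2(1-m_{i0}^2)+\cdots .
\label{onsager}
\end{equation}
The TAP correction has $1-\tanh^2z_j$ in place of $\tanh(z_j)/z_j$. The two agree at $z_j=0$, and we return to the difference in Section~\ref{sec:weak}. At large weights the left side of Eq.~\eqref{onsager} grows linearly, like $\ln Z$, whereas the TAP correction grows quadratically.

\section{Evaluating and training RBMs with VMF}

\subsection{An iteration for calculating $\Phi$}

We maximize $\Psi$ over one layer at a time, much as in coordinate ascent for semidefinite programs \cite{Mixing}. We allow the $\be_i$ component of $\bu_i$ to have either sign. This is harmless, since reversing the axis $\be_i$ in all vectors leaves $X$ unchanged. The fields acting on the units are the vectors
\begin{equation}
\by_j=b_j\be_0+\sum_iw_{ij}\bu_i,\qquad \by_i=a_i\be_0+\sum_jw_{ij}\mm_j .
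\end{equation}
Let $\by_i^<$ be the projection of $\by_i$ on $\be_0,\dots,\be_{i-1}$, and let $y_{ii}=\by_i\cdot\be_i$.

With the other layer fixed, the units of a layer decouple. A hidden unit maximizes $\mm_j\cdot\by_j+\eta(|\mm_j|)$. A visible unit aligns $\mm_i$ with $\by_i^<$ and maximizes the concave function $\mu|\by_i^<|+|y_{ii}|\sqrt{1-\mu^2}+\eta(\mu)$ of $\mu=|\mm_i|$. Writing $\mu=\tanh\xi_i$, we obtain the updates
\begin{align}
\mm_j&\gets\tanh(|\by_j|)\,\frac{\by_j}{|\by_j|},\label{uph}\\
\bu_i&\gets\tanh(\xi_i)\,\frac{\by_i^<}{|\by_i^<|}+\frac{\sgn(y_{ii})}{\cosh\xi_i}\,\be_i,
\qquad\text{where}\quad \xi_i+|y_{ii}|\sinh\xi_i=|\by_i^<|.\label{upv}
\end{align}
Here $\mathbf{0}/|\mathbf{0}|=\mathbf{0}$ and $\sgn0=1$. The equation for $\xi_i$ is monotone and has a single root. The updated vectors lie in $\R^{n+1}$, so a sweep costs $O(n^2(N-n))$ operations and $n$ scalar root searches. One may exchange the layers in the construction so that the smaller one comes first.

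To prove convergence, let $\mm[t]$ be the state after the $t$-th hidden update, and let $\Delta_t=\Phi-\Psi(\mm[t])$. Every field has length at most $\|\theta\|_1$, so every updated magnetization has length at most $\tanh\|\theta\|_1$. The iterates therefore stay in a compact subset of the open domain of $\Psi$. Near this set the Hessian of $\Psi$ is bounded, because $\eta(|\mm_k|)=s(|\mm_k|^2)$ is smooth.

At $\mm[t]$, the gradient with respect to the hidden magnetizations vanishes. The next visible update gains at least as much as a short gradient step, hence at least $C_1|\nabla\Psi(\mm[t])|^2$. Concavity in $X$ and smoothness of the change of variables give $\Delta_t\le C_2|\nabla\Psi(\mm[t])|$. The positive constants $C_1,C_2$ depend on the machine but not on $t$. Thus $\Delta_{t+1}\le\Delta_t-(C_1/C_2^2)\Delta_t^2$, which gives $\Delta_t=O(1/t)$. By uniqueness of the maximizer, $X[t]\to X^*$ from every starting point.

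An upper bound on $\ln Z$ is available before convergence. Let $\Lambda$ be the symmetric gradient of $\langle\theta,X\rangle+S(X)$ at the current $X$. Its diagonal is immaterial on $\mathcal{C}$, and we choose it so that $\Lambda X$ has zero diagonal. Concavity then gives
\begin{equation}
\ln Z\le\Phi\le\Psi(\mm)+\operatorname{tr}\Lambda(X^*-X)\le\Psi(\mm)+(N+1)\lambda_{\max}(\Lambda),
\end{equation}
and the last term tends to zero along the iteration.

For a worst-case running time one can use the ellipsoid method \cite{GLS} instead. By Eq.~\eqref{mix}, restricting to $X\succeq\epsilon I$ lowers the maximum by at most $\epsilon\|\theta\|_1$. On this set $r_k\le1-\epsilon$, and the optimal $c$ in Eq.~\eqref{rk} has length at most $\epsilon^{-1/2}$. The gradient of $S$ is therefore bounded by a polynomial in $N/\epsilon$, and both $S$ and its gradient are obtained by solving linear systems. Hence $\Phi$ can be computed deterministically to accuracy $\delta$ in time polynomial in the input length and $\ln(1/\delta)$.

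\subsection{Deterministic VMF training}

We train by maximizing the data average of
\begin{equation}
\mathcal{L}^{\mathrm{VMF}}=-F^c(\bv)-\Phi(\theta)\le\mathcal{L}.
\end{equation}
Since $\Phi$ is a maximum of affine functions of $\theta$ with a unique maximizer, it is convex and continuously differentiable, and its partial derivatives are entries of $X^*$. Therefore
\begin{equation}
\frac{\partial\mathcal{L}^{\mathrm{VMF}}}{\partial w_{ij}}=-\frac{\partial F^c}{\partial w_{ij}}-\bu_i\cdot\mm_j,\qquad
\frac{\partial\mathcal{L}^{\mathrm{VMF}}}{\partial a_i}=v_i-m_{i0},\qquad
\frac{\partial\mathcal{L}^{\mathrm{VMF}}}{\partial b_j}=-\frac{\partial F^c}{\partial b_j}-m_{j0},
\end{equation}
evaluated in the limit of Eqs.~\eqref{uph} and \eqref{upv}. This limit does not depend on the initialization, so there is no need to average over fixed points.

The objective is continuously differentiable and bounded above. Full-batch gradient ascent with Armijo backtracking therefore never decreases it, and every limit point is stationary \cite{Bertsekas}. At each step, its value is a lower bound on the true log-likelihood of the current machine.

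\section{Accuracy guarantees}

\subsection{Statement of the guarantees}

Grothendieck's constant $K_G$ is the least number such that
\begin{equation}
\sum_{k,l}A_{kl}\,\mathbf{p}_k\cdot\mathbf{q}_l\le K_G\max_{\alpha_k,\beta_l=\pm1}\sum_{k,l}A_{kl}\alpha_k\beta_l
\label{groth}
\end{equation}
for all real matrices $A$ and all unit vectors $\mathbf{p}_k,\mathbf{q}_l$. Classically, $1.67<K_G<1.79$ \cite{Krivine,KN}. Our main result is that every RBM satisfies both Eq.~\eqref{main} and
\begin{equation}
\ln Z(a,b,W)\le\Phi(a,b,W)\le\max_{\pm}\ \ln Z(K_Ga,\pm K_Gb,K_GW).
\label{mainG}
\end{equation}
If $a=0$ or $b=0$, the two signs give the same value and the right side is $\ln Z(K_G\theta)$. At zero bias and zero temperature, Eq.~\eqref{mainG} reduces to Eq.~\eqref{groth}, so it extends Grothendieck's inequality to all temperatures with the same constant. For the training objective, Eq.~\eqref{main} reads
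\begin{equation}
0\le\mathcal{L}-\mathcal{L}^{\mathrm{VMF}}\le\ln Z(1.93\,\theta)-\ln Z(\theta).
\end{equation}

The inequality $\ln Z\le\Phi$ was proved in Section~\ref{sec:theory}. To bound $\Phi$ from above, we turn any $X\in\mathcal{C}$ into a true distribution whose relevant moments are those of $X$ divided by a constant, and whose entropy is at least $S(X)$.

\subsection{Entropy of Gaussian rounding}

We begin with the scalar inequalities
\begin{equation}
\frac{s(r)}{\ln2}\le(1-r)^{2/3}\le\frac2\pi\arccos r,\qquad 0\le r\le1.
\label{scalar}
\end{equation}
For the first, let $A_p=1/(2p(2p-1))$ and write $1-(1-r)^{2/3}=\sum_{p\ge1}B_pr^p$, where all $B_p>0$. Then
\[
\frac{A_{p+1}}{A_p}=\frac{p-2p/(2p+1)}{p+1}\le\frac{p-2/3}{p+1}=\frac{B_{p+1}}{B_p},
\]
so $A_p/B_p$ is nonincreasing. Since $\sum_pA_p=\ln2$ and $\sum_pB_p=1$, the numbers $A_p-B_p\ln2$ sum to zero. They are nonnegative up to some index $p_0$ and nonpositive afterwards. Hence $\sum_p(A_p-B_p\ln2)r^p\ge r^{p_0}\sum_p(A_p-B_p\ln2)=0$, which is the claim by Eq.~\eqref{series}.

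For the second, put $r=\cos t$ with $0<t\le\pi/2$. The function $(1-\cos t)/t^{3/2}$ is increasing there, because $t\cot(t/2)\ge\pi/2>3/2$. It is thus at most its final value $(2/\pi)^{3/2}$, as required.

Now take any $X\in\mathcal{C}$ with Gram vectors $\bu_k$. Let $G$ be a matrix with $d$ rows and independent standard Gaussian entries, and set $\bg_k=G\bu_k\in\R^d$. Let $f_1,\dots,f_N:\R^d\to\{\pm1\}$ be any measurable functions that are odd almost everywhere. We claim that
\begin{equation}
H\big(f_1(\bg_1),\dots,f_N(\bg_N)\,\big|\,\bg_0\big)\ge S(X).
\label{round}
\end{equation}
We use Borell's theorem \cite{Borell} in the following form. If $\bg,\bg'$ are jointly Gaussian standard vectors with cross-covariance $rI$, $0\le r\le1$, and $f:\R^d\to\{\pm1\}$ has Gaussian mean zero, then $\E f(\bg)f(\bg')\le\frac2\pi\arcsin r$. Its relevance to information inequalities was pointed out in \cite{KOW}.

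Let $\mathbf{p}$ be the projection of $\bu_k$ on the span of the earlier vectors. In the sum $\bg_k=G\mathbf{p}+G(\bu_k-\mathbf{p})$, the first term is determined by $\bg_0,\dots,\bg_{k-1}$ and has covariance $r_kI$. The second term is independent of these vectors. Resampling it produces a copy $\bg_k'$ whose cross-covariance with $\bg_k$ is $r_kI$. The conditional mean $M=\E[f_k(\bg_k)\mid\bg_0,\dots,\bg_{k-1}]$ therefore satisfies
\[
\E M^2=\E f_k(\bg_k)f_k(\bg_k')\le\frac2\pi\arcsin r_k .
\]
By concavity, $s(t)\ge(1-t)\ln2$. Together with Eq.~\eqref{scalar}, this gives
\begin{equation}
H\big(f_k(\bg_k)\,\big|\,\bg_0,\dots,\bg_{k-1}\big)=\E\,s(M^2)\ge\frac{2\ln2}{\pi}\arccos r_k\ge s(r_k).
\end{equation}
Conditioning only on $\bg_0$ and the earlier signs cannot lower the left side. Summing over $k$ proves Eq.~\eqref{round}.

In particular, take $d=1$ and $x_k=\sgn(g_0)\sgn(g_k)$. This is hyperplane rounding \cite{GW}, and its law $\nu_X$ satisfies
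\begin{equation}
\E_{\nu_X}[x_kx_l]=\frac2\pi\arcsin X_{kl},\qquad H(\nu_X)\ge S(X).
\label{hyper}
\end{equation}
By Eq.~\eqref{upper}, $\nu_X$ has at least as much entropy as \emph{every} distribution with moment matrix $X$. The approximate maximum entropy principle of \cite{LR} shrinks the moments further and guarantees only a constant fraction of this entropy.

\subsection{Accuracy at all temperatures}

We first prove Eq.~\eqref{mainG}. The rounding projects the vectors to $d$ dimensions and discretizes them, a device taken from \cite{RS} (see also \cite{NR}). Choose a finite set $P$ of unit vectors in $\R^d$, with no antipodal pair, such that every unit vector is within $\epsilon$ of $P\cup(-P)$. By Eq.~\eqref{groth} and the separating hyperplane theorem, the matrix $(\mathbf{p}\cdot\mathbf{q}/K_G)_{\mathbf{p},\mathbf{q}\in P}$ lies in the convex hull of the rank-one sign matrices. There are thus random signs, which we take independent of $G$, with
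\[
\E[\alpha_{\mathbf{p}}\beta_{\mathbf{q}}]=\mathbf{p}\cdot\mathbf{q}/K_G .
\]
Extend them by $\alpha_{-\mathbf{p}}=-\alpha_{\mathbf{p}}$ and $\beta_{-\mathbf{p}}=-\beta_{\mathbf{p}}$, which preserves this identity. Let $\Pi(\bg)$ be the point of $P\cup(-P)$ nearest to $\bg/|\bg|$. The functions $f(\bg)=\alpha_{\Pi(\bg)}$ and $f'(\bg)=\beta_{\Pi(\bg)}$ are odd almost everywhere. By the law of large numbers and bounded convergence,
\begin{equation}
K_G\,\E[f(\bg_k)f'(\bg_l)]=\E[\Pi(\bg_k)\cdot\Pi(\bg_l)]=X_{kl}+o(1)
\label{corr}
\end{equation}
as $d\to\infty$ and $\epsilon\to0$.

Set $v_i=f(\bg_i)$, $h_j=f'(\bg_j)$, $\tau_a=f'(\bg_0)$ and $\tau_b=f(\bg_0)$. Condition on $(\alpha,\beta,\bg_0)$, which fixes $\tau_a$ and $\tau_b$. Apply Eq.~\eqref{gibbs} to the conditional law of $(\bv,\bh)$ and the machine $K_G(\tau_aa,\tau_bb,W)$. After averaging, we find
\begin{align}
\E\ln Z(K_G\tau_aa,K_G\tau_bb,K_GW)
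&\ge K_G\,\E\Big[\sum_ia_i\tau_av_i+\sum_jb_j\tau_bh_j+\sum_{i,j}w_{ij}v_ih_j\Big]+H(\bv,\bh\mid\alpha,\beta,\bg_0)\nonumber\\
&\ge\langle\theta,X\rangle+S(X)-o(1),
\end{align}
by Eqs.~\eqref{corr} and \eqref{round}. Since $Z(-a,-b,W)=Z(a,b,W)$, the left side is at most the right side of Eq.~\eqref{mainG}. Taking $X=X^*$ and passing to the limit proves that equation.

To prove Eq.~\eqref{main}, a single reference sign must serve both layers. We use a three-class version of Krivine's construction \cite{Krivine}, of the kind developed for general graphs in \cite{BOV}. The classes are the index $0$, the visible units and the hidden units. Assign to them three unit vectors in the plane with mutual inner products $-1/2$, and let $\mathbf{t}_k$ be the vector of the class of $k$. Define $\gamma>0$ and $\tilde\bu_k$ by
\begin{equation}
\sum_{p\equiv1}\frac{\gamma^p}{p!}+2\sum_{p\equiv3}\frac{\gamma^p}{p!}=1,\qquad
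\tilde\bu_k=\bigoplus_{p\equiv1}\sqrt{\frac{\gamma^p}{p!}}\;\bu_k^{\otimes p}\ \oplus\ \bigoplus_{p\equiv3}\sqrt{\frac{2\gamma^p}{p!}}\;\mathbf{t}_k\otimes\bu_k^{\otimes p},
\label{kriv}
\end{equation}
where $p$ runs over positive integers and congruences are modulo $4$. The series $\gamma+\gamma^3/3+\gamma^5/120+\cdots$ is below $0.999$ at $0.815$, so $0.815<\gamma<1$. The $\tilde\bu_k$ are unit vectors. Their Gram matrix $\tilde X\in\mathcal{C}$ satisfies $\tilde X_{kl}=\sin(\gamma X_{kl})$ whenever $k$ and $l$ lie in different classes.

This transformation does not decrease $S$. Let $V$ be the span of $\bu_0,\dots,\bu_{k-1}$. In the $p$-th summand of Eq.~\eqref{kriv}, all earlier vectors lie in $V^{\otimes p}$ or in $\R^2\otimes V^{\otimes p}$. The projection of $\bu_k^{\otimes p}$ on $V^{\otimes p}$ has squared length $r_k^p\le r_k$. Since the weights in Eq.~\eqref{kriv} sum to one, $r_k(\tilde X)\le r_k(X)$, and so $S(\tilde X)\ge S(X)$.

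By Eq.~\eqref{hyper}, the law $\nu_{\tilde X}$ has entropy at least $S(X)$, and its moments between different classes are $(2\gamma/\pi)X_{kl}$. Only these moments enter the energy. Taking $X=X^*$ and using Eq.~\eqref{gibbs}, we get $\ln Z(\pi\theta/2\gamma)\ge\Phi(\theta)$. Since $\pi/2\gamma<1.93$, this proves Eq.~\eqref{main}.

\subsection{Optimality and comparison with other free energies}

Consider machines without biases, and let $\mathrm{OPT}=\max_{\bv,\bh}\bv^TW\bh$. As $t\to\infty$, $\ln Z(tW)/t$ tends to $\mathrm{OPT}$, while $\Phi(tW)/t$ tends to the maximum of $\sum w_{ij}\bu_i\cdot\bu_j$ over unit vectors. By the definition of $K_G$, the constant in Eq.~\eqref{mainG} cannot be lowered.

The same limit constrains every efficient method. Raghavendra and Steurer \cite{RS} proved that, under the Unique Games Conjecture, it is NP-hard to approximate $\mathrm{OPT}$ within any constant factor below $K_G$. (A proof of the conjecture was announced in 2026, as reported in \cite{Heilman}. We keep it as a hypothesis.) Suppose that a deterministic polynomial-time estimate $\hat\Phi$ satisfies
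\[
\ln Z(W)-q(N)\le\hat\Phi(W)\le\ln Z(\kappa W)+q(N)
\]
for a polynomial $q$ and a constant $1\le\kappa<K_G$. Then
\[
\mathrm{OPT}-\frac{q(N)}{t}\le\frac{\hat\Phi(tW)}{t}\le\kappa\,\mathrm{OPT}+\frac{q(N)+N\ln2}{t}.
\]
A nonzero integer matrix has $\mathrm{OPT}\ge1$. Taking $t$ to be a large multiple of $q(N)+N$ thus approximates $\mathrm{OPT}$ within a factor below $K_G$. Under the conjecture, no such estimate exists unless $\mathrm{P}=\mathrm{NP}$.

Each of the earlier estimates below violates $\ln Z(\theta/\kappa)\le\hat\Phi(\theta)\le\ln Z(\kappa\theta)$ for every constant $\kappa\ge1$, already without biases.

\emph{Na\"ive mean field and TAP.} For a single edge, $\ln Z=2\ln2+\ln\cosh w$. Na\"ive mean field returns $2\ln2$ for $0<w\le1$, which is too small. The second- and third-order functionals of \cite{GTK} both equal $2\ln2+w^2/2$ at zero magnetization. Their optimum therefore exceeds $\ln Z(\kappa\theta)$ once $w\ge2\kappa$.

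\emph{Tree reweighting.} Let $\sqrt n\,W$ be an $n\times n$ Hadamard matrix. Uniform pseudomarginals that satisfy every edge perfectly have nonnegative reweighted entropy. The bound of \cite{TRW} is thus at least $\sum|w_{ij}|=n^{3/2}$, whereas $\ln Z(\kappa\theta)\le(2\ln2+\kappa)n$.

\emph{Constant and quantum entropies.} The entropy of \cite{LR}, and that of \cite{BB} with its basic features $(1,\bv,\bh)$, are at least $N\ln2-\ln(N+1)$ throughout $\mathcal{C}$. For $W=\kappa^{-2}I_n$, both bounds are at least $N\ln2+n/\kappa^2-\ln(N+1)$. For large $n$ this exceeds $\ln Z(\kappa\theta)\le N\ln2+n/2\kappa^2$.

\emph{Log-determinant.} The entropy bound of \cite{WJ} is $\frac12\ln\det(X+I'/3)+\frac N2\ln\frac{\pi e}2$, with $I'=\operatorname{diag}(0,1,\dots,1)$. It exceeds $N\ln2$ at $X=I$, so it fails at $\theta=0$. Moreover, $S$ is at least as tight at every $X$. Indeed, for $k\ge1$ the $k$-th pivot of $X+I'/3$ is the minimum of its quadratic form over vectors $(c_0,\dots,c_{k-1},1,0,\dots,0)$, which is at least $1-r_k+1/3$. The bound of \cite{WJ} for a single unit reads $s(r)\le\frac12\ln[\frac{\pi e}2(\frac43-r)]$, and it remains to sum over $k$.

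\subsection{Accuracy at weak coupling}
\label{sec:weak}

We finally show that the accuracy of second-order TAP can be retained in the regime for which it was designed. Let $\sigma$ be the operator norm of $W$, and assume $\sigma<1$.

Without biases, $\Phi$ already has this accuracy. Put $\mu^2=\sum_i|\mm_i|^2$. Expanding the fields gives $\sum_j|\by_j|^2\le\|W\|_F^2+2\|WW^T\|_F\,\mu+\sigma^2\mu^2$. We maximize $\Psi$ over the hidden layer, use $\ln\cosh y\le y^2/2$ and $s(r)\le\ln2-r/2$, and then maximize over $\mu$. The result is
\[
\Phi\le N\ln2+\tfrac12\|W\|_F^2+\frac{\|WW^T\|_F^2}{2(1-\sigma^2)} .
\]
Jensen's inequality over uniform $\bv$, with $\ln\cosh y\ge y^2/2-y^4/12$, gives $\ln Z\ge N\ln2+\frac12\|W\|_F^2-\frac14\|WW^T\|_F^2$. Thus $0\le\Phi-\ln Z\le\|WW^T\|_F^2/(1-\sigma^2)$, an error of fourth order.

With biases, Eq.~\eqref{onsager} shows a discrepancy at second order. We remove it by turning the TAP estimate itself into a bound. In our variables, the second-order estimate of \cite{GTK} is $\Ptap=\max T$, where the magnetizations are scalars and
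\begin{equation}
T=\sum_k\eta(m_k)+\sum_ia_im_i+\sum_jb_jm_j+\sum_{i,j}\Big[w_{ij}m_im_j+\frac{w_{ij}^2}2(1-m_i^2)(1-m_j^2)\Big].
\end{equation}
Each row and column of $W$ has squared length at most $\sigma^2<1$. Minus the second derivative of $T$ in a direction $\{\dot m_k\}$ is therefore at least
\[
(1-\sigma)\sum_k\dot m_k^2+\sum_{i,j}w_{ij}^2\Big[\frac{m_i^2\dot m_i^2}{1-m_i^2}+(1-m_i^2)\dot m_j^2+\frac{m_j^2\dot m_j^2}{1-m_j^2}+(1-m_j^2)\dot m_i^2-4m_im_j\dot m_i\dot m_j\Big].
\]
The first four terms in the bracket total at least $2(|m_i|+|m_j|)|\dot m_i\dot m_j|$, so the bracket is nonnegative. Hence $T$ is strongly concave and $\Ptap$ is efficiently computable. With $Q=\sigma^2\|W\|_F^2$ and $\omega=\sum|w_{ij}|^3$, we now show that for all biases
\begin{equation}
|\ln Z-\Ptap|\le R\equiv\frac\omega{10}+\frac{2Q}{1-\sigma^2}.
\label{tap}
\end{equation}

Consider any law of $\bv$, with means $m_i$. Define
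\[
p_i=\E[v_i\mid v_1,\dots,v_{i-1}],\qquad \delta_i=p_i-m_i,\qquad D^2=\sum_i\E\delta_i^2,\qquad \zeta_j=\sum_iw_{ij}(v_i-p_i).
\]
The $v_i-p_i$ are martingale increments. Their conditional second, third and fourth moments are $1-p_i^2$, $-2p_i(1-p_i^2)$ and $(1-p_i^2)(1+3p_i^2)$. The last two are bounded in absolute value by $c_0=4/(3\sqrt3)$ and $4/3$. In particular $\E\zeta_j^2\le\lambda_j\equiv\sum_iw_{ij}^2(1-m_i^2)$, with equality for a product law.

Let $Y$ be the partial sum of $\zeta_j$ before term $i$, so that $\E Y=0$ and $\E Y^2\le\sigma^2$. Write $w=w_{ij}$. Adding term $i$ changes the third moment by $3w^2\E[Y(m_i^2-p_i^2)]+w^3\E(v_i-p_i)^3$, which is at most $6\sigma w^2(\E\delta_i^2)^{1/2}+c_0|w|^3$ in absolute value. It changes the fourth moment by
\[
\E\,(1-p_i^2)\big[6w^2Y^2-8p_iw^3Y+(1+3p_i^2)w^4\big]\le6w^2\E Y^2+4w^4,
\]
as one sees by completing the square in $p_iY$. Both $\sum_i(\sum_jw_{ij}^2)^2$ and $\sum_j(\sum_iw_{ij}^2)^2$ are at most $Q$. Summing the increments therefore gives
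\[
\sum_j|\E\zeta_j^3|\le c_0\omega+6\sqrt Q\,D,\qquad \sum_j\E\zeta_j^4\le4Q .
\]

Let $\ell(z)=\ln2\cosh z$ and $z_j=b_j+\sum_iw_{ij}m_i$. We have $0\le\ell''\le1$, $|\ell'''|\le c_0$ and $-2\le\ell''''\le2/3$. Since $c_0^2/6<1/10$, Taylor's formula yields
\begin{equation}
\Big|\sum_j\Big[\E\,\ell(z_j+\zeta_j)-\ell(z_j)-\tfrac12\ell''(z_j)\,\E\zeta_j^2\Big]\Big|\le\frac\omega{10}+c_0\sqrt Q\,D+\frac Q3 .
\label{taylor}
\end{equation}
We compare with the value of $T$ at $m_j=\tanh z_j$, namely
\[
T_0=\sum_i\big[\eta(m_i)+a_im_i\big]+\sum_j\big[\ell(z_j)+\tfrac12\ell''(z_j)\lambda_j\big]\le\Ptap .
\]

For the upper bound on $\ln Z$, take the visible marginal of the RBM and put $\rho_j=\sum_iw_{ij}\delta_i$. Then
\[
\ln Z=\sum_i\big[\E\,\eta(p_i)+a_im_i\big]+\sum_j\E\,\ell(z_j+\zeta_j+\rho_j).
\]
As $\eta''\le-1$, we have $\sum_i\E\,\eta(p_i)\le\sum_i\eta(m_i)-D^2/2$. Also $\ell(z+\zeta+\rho)\le\ell(z+\zeta)+\ell'(z)\rho+|\zeta\rho|+\rho^2/2$, where $\E\rho_j=0$ and $\sum_j\E\rho_j^2\le\sigma^2D^2$. The Cauchy-Schwarz inequality and Eq.~\eqref{taylor} give
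\[
\ln Z\le T_0+\frac\omega{10}+\frac Q3+(1+c_0)\sqrt Q\,D-\frac{1-\sigma^2}2D^2\le\Ptap+R .
\]
In the last step we maximized over $D$ and used $1/3+(1+c_0)^2/2<2$.

For the lower bound, take the product law whose means $m_i$ are those of the maximizer of $T$. Then $D=0$, and the Gibbs principle for the visible layer gives $\ln Z\ge T_0-\omega/10-Q/3$. Moving $m_j$ a distance $t$ away from $\tanh z_j$ raises $T$ by at most $\lambda_jt-t^2/2\le\lambda_j^2/2$. Hence $\Ptap\le T_0+Q/2$, which completes the proof of Eq.~\eqref{tap}.

For evaluating likelihoods one can therefore use $\Phi^\star=\min\{\Phi,\Ptap+R\}$ when $\sigma<1$, and $\Phi^\star=\Phi$ otherwise. This estimate satisfies Eqs.~\eqref{main} and \eqref{mainG} for every RBM. When $\sigma<1$ it also satisfies $0\le\Phi^\star-\ln Z\le2R$, so it is exact through second order in the weights for all biases.

\section{Conclusion}

Giving each unit a vector magnetization turns mean field theory for RBMs into a convex problem. The resulting training method is deterministic and has an explicit objective, like the TAP method of \cite{GTK}. In addition, its iteration always converges, its objective bounds the likelihood from below, and its error is at most a constant rescaling of the temperature. The constant is optimal when one layer has no biases. With biases on both layers, we know only that the best constant in Eq.~\eqref{main} lies between $K_G$ and $1.93$.

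These are worst-case guarantees on the value of the objective. They allow a gap that grows with the size of the machine, and they do not imply that gradient ascent finds the best parameters. A sweep also costs about as much as $n$ scalar TAP sweeps. How VMF training compares with TAP and contrastive divergence on real data remains to be tested.

Our bounds on $\ln Z$ use only the bipartite structure. They apply unchanged to deep Boltzmann machines once the even and odd layers are grouped. Combined with the na\"ive mean field lower bound on the clamped partition function, they give a deterministic lower bound on the likelihood for training all layers jointly.

\end{document}
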